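\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\6}{\partial}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1: }}
\newcommand{\eop}{\ \rule{5pt}{5pt}\medskip}

\newtheoremstyle{runin}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
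\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\LARGE\bf Existence of HKT metrics on flat hypercomplex
manifolds and on $\6\bar\6$-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \hspace{0.10\linewidth}
\begin{minipage}[t]{0.85\linewidth}
{\bf Abstract}\\
HKT metrics are the quaternionic counterpart of K\"ahler metrics.
In real dimension 8, their existence on a compact manifold with Obata
holonomy in $SL(2,\H)$ is decided by the parity of $h^{0,1}$. We
solve the existence problem in all dimensions for two classes of
compact hypercomplex manifolds. A manifold with flat Obata connection
and holonomy in $SL(n,\H)$ is HKT if and only if it is finitely
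covered by a nilmanifold with an abelian hypercomplex structure. This
is a quaternionic version of the Cheng--Yau theorem on Hessian
manifolds, and it gives the conjectures of Markus and Auslander for
these HKT-manifolds. A manifold satisfying the $\6\bar\6$-lemma is
HKT if and only if it is hyperk\"ahler.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Hypercomplex manifolds and HKT-metrics}

Throughout the paper, $M$ is a compact connected manifold of real
dimension $4n$.

\begin{definition}
A {\bf hypercomplex structure} on $M$ is a triple of complex
structures with $IJ=-JI=K$. The complex structures $L=aI+bJ+cK$,
$a^2+b^2+c^2=1$, are called {\bf induced}. The {\bf Obata connection}
$\nabla$ is the only torsion-free connection for which $I,J,K$ are
parallel. We call $M$ an {\bf $SL(n,\H)$-manifold} if the holonomy of
$\nabla$ lies in $SL(n,\H)$, and {\bf flat} if $\nabla$ is flat.
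\end{definition}

Flat hypercomplex manifolds are the quaternionic affine manifolds of
Sommese (\cite{So}). They have an atlas with transition maps in
$GL(n,\H)\ltimes\H^n$.

\begin{definition}
A Riemannian metric which is Hermitian for $I,J,K$ determines a
$(2,0)$-form $\Omega$ on $(M,I)$. The metric is {\bf HKT} if
$\6\Omega=0$, and then $\Omega$ is called an {\bf HKT-form}. The
metric is {\bf hyperk\"ahler} if $\nabla\Omega=0$.
\end{definition}

A compact HKT-manifold is an $SL(n,\H)$-manifold exactly when the
canonical bundle of $(M,I)$ is holomorphically trivial (\cite{V07}).

\begin{example}
A left-invariant hypercomplex structure on a nilpotent Lie group is
{\bf abelian} if $[Lx,Ly]=[x,y]$ on the Lie algebra, for $L=I,J,K$.
A nilmanifold with a left-invariant hypercomplex structure is HKT if
and only if this structure is abelian (\cite{DF02}, \cite{BDV}).
\end{example}

\subsection{Main results: two existence criteria in any dimension}

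Grantcharov, Lejmi and Verbitsky proved that a compact
$SL(2,\H)$-manifold is HKT if and only if $h^{0,1}$ is even
(\cite{GLV}). Parity is not sufficient in higher dimension, even for
flat manifolds (Example \ref{ex:sol}). For flat manifolds the answer
is the following.

\begin{theorem}\label{thm:flat}
A compact flat $SL(n,\H)$-manifold admits an HKT-metric if and only if
it is finitely covered by a nilmanifold with an abelian hypercomplex
structure.
\end{theorem}

\pf Subsection \ref{sub:flat}. \eop

No assumption is made on the fundamental group or on completeness.
Both come out of the proof.

\begin{corollary}
A compact flat HKT-manifold with holomorphically trivial canonical
bundle is geodesically complete, and its fundamental group is
virtually nilpotent. Thus the conjectures of Markus and Auslander hold
for these affine manifolds.
\end{corollary}

The model for Theorem \ref{thm:flat} is a theorem of Cheng and Yau:
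a compact Hessian manifold with a parallel volume form is finitely
covered by a torus (\cite{CY}). Their proof solves a real
Monge--Amp\`ere equation. Solvability of the quaternionic equation is
a conjecture of Alesker and Verbitsky (\cite{AV}). It was proved on
hyperk\"ahler manifolds in \cite{A13} and \cite{DS}, and continuous
solutions on flat manifolds were obtained in \cite{GTV}. We do not use
this equation. Theorem \ref{thm:flat} identifies all the manifolds to
which \cite{GTV} applies.

Our second criterion needs no assumption on curvature or holonomy.

\begin{theorem}\label{thm:ddbar}
Let $M$ be a compact hypercomplex manifold such that $(M,I)$ satisfies
the $\6\bar\6$-lemma. Then for every HKT-form $\Omega$ there is a real
function $\phi$ such that $\Omega+\6\6_J\phi$ is hyperk\"ahler. In
particular, $M$ is HKT if and only if it is hyperk\"ahler.
\end{theorem}

\pf Subsection \ref{sub:ddbar}. \eop

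The closest earlier result is \cite{V05}. There $(M,I)$ is assumed to
be K\"ahler, and the conclusion is that it has some hyperk\"ahler
structure, possibly with different $J$ and $K$.

Theorem \ref{thm:flat} is deduced from a statement on arbitrary
$SL(n,\H)$-manifolds. By the {\bf Obata factors} of $M$ we mean the
successive quotients of a maximal filtration of $T^{1,0}_IM$ by
parallel complex subbundles. They are holomorphic bundles for every
induced complex structure.

\begin{theorem}\label{thm:key}
Let $M$ be a compact HKT $SL(n,\H)$-manifold. Suppose that every Obata
factor is stable on $(M,L)$ for every induced $L$. Then every Obata
factor carries a parallel Hermitian metric.
\end{theorem}

\pf Section \ref{sec:key}. \eop

\begin{remark}
One would like to have the conclusion of Theorem \ref{thm:key} for all
compact HKT $SL(n,\H)$-manifolds. We do not prove this, nor the
general conjecture of Alesker and Verbitsky. We are able to verify the
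stability hypothesis when $M$ is flat.
\end{remark}

\subsection{Stability, determinants and the maximum principle}

\noindent{\bf Scheme of the proof of Theorem \ref{thm:flat}:}

\step1 The Obata factors of a flat manifold have no coherent
subsheaves of intermediate rank. This rests on a theorem of Goldman
and Hirsch (\cite{GH}), and on the relation between Killing fields and
meromorphic functions found by Gromov and Dumitrescu (\cite{Gr},
\cite{Du}).

\step2 Their Hermitian--Einstein connections are hyperholomorphic, by
the argument of \cite{V96}. The factors without a parallel metric, of
total rank $2r$, then move along the twistor family, as the
non-Hermitian Yang--Mills bundles of \cite{KV} do. The motion is
recorded by a closed positive $(2,0)$-form $\theta$.

\step3 Determinants of quaternionic matrices are non-negative. Applied
to an exact form, this shows that $\theta$ has rank less than $r$.

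\step4 The Hodge index theorem, applied to the identity map of the
tangent bundle, shows that $\theta$ has rank at least $r$. Hence
$r=0$, and a theorem of Fried (\cite{Fr}) finishes the proof.

\medskip

For Theorem \ref{thm:ddbar}, we represent the HKT-class by a
holomorphic 2-form which depends rationally on the induced complex
structure. The Alexandrov maximum principle shows that this rational
function has no poles. This use of the maximum principle is modelled
on the $C^0$-estimates of \cite{Bl}, \cite{AS} and \cite{Sz}.

\section{Hyperholomorphic bundles: basic notions}

\subsection{The operators $\6$ and $\6_J$}\label{sub:operators}

Let $E=T^{1,0}_IM$, with the quaternionic structure $jx=J\bar x$. For
a complex bundle $W$ with a connection, $\Lambda^p(W)$ denotes the
space of smooth $W$-valued $(p,0)$-forms. We differentiate these forms
using the connections on $W$ and $E$. Skew-symmetrization of
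$\nabla_x$ and of $-\nabla_{Jx}$, $x\in E$, gives two operators
\[ \6,\ \6_J:\ \Lambda^p(W)\longrightarrow\Lambda^{p+1}(W). \]

The vectors $\zeta x-Jx$, $x\in E$, form the $(0,1)$-tangent space of
an induced complex structure $L_\zeta$. Here $L_0=I$ and
$L_\infty=-I$. Since the Obata connection has no torsion, the
Dolbeault operator of $L_\zeta$ is identified with $\6_J+\zeta\6$, and
that of $-I$ with $\6$.

\begin{definition}
The bundle $W$ is {\bf hyperholomorphic} if its curvature has type
$(1,1)$ for all induced complex structures. Equivalently, the
curvature is $SU(2)$-invariant, or $\6^2=\6_J^2=\6\6_J+\6_J\6=0$. We
call $W$ {\bf unitary} if, in addition, it has a parallel Hermitian
metric.
\end{definition}

The bundle $E$, its parallel subquotients and their tensor products
are hyperholomorphic.

A form is {\bf closed} if both $\6$ and $\6_J$ annihilate it. We write
$\eta\sim\eta'$ if $\eta-\eta'\in\im\6+\im\6_J$. This relation is
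preserved by parallel maps and by products with closed forms.

Define $\eta^c(x_1,\dots,x_p)=\overline{\eta(j^{-1}x_1,\dots,j^{-1}x_p)}$.
This operation is multiplicative, and
\begin{equation}\label{eq:c}
(\eta^c)^c=(-1)^p\eta,\qquad (\6\eta)^c=\6_J\eta^c,\qquad
(\6_J\eta)^c=-\6\eta^c .
\end{equation}

Hypercomplex structures are real analytic, because $M$ is the real
locus in a complex manifold of twistor lines. Hence $E$ and its
parallel subquotients are real analytic.

\begin{claim}\label{cl:analytic}
Let $W$ be a hyperholomorphic bundle with a real analytic connection.
The sections $u$ of $W$ with $\6\6_Ju=0$ form a finite-dimensional
space. A section $u$ is real analytic whenever $\6\6_Ju$ is. Closed
$W$-valued 1-forms are real analytic.
\end{claim}

\pf The trace of $\6\6_J$ with respect to a quaternionic Hermitian
metric is elliptic, and locally the metric can be chosen analytic. On
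1-forms, the symbol of $(\6,\6_J)$ is $b\mapsto(a\wedge b,a^c\wedge b)$,
which is injective for $a\neq0$. \eop

\subsection{Positive $(2,0)$-forms}

A $(2,0)$-form $\theta$ is {\bf real} if $\theta^c=\theta$, and
{\bf positive} if also $\theta(x,jx)\geq0$ for all $x\in E$. At a
point, a positive form can be written as $\sum_{i=1}^ka_i\wedge a_i^c$,
with the $a_i,a_i^c$ linearly independent. We call $k$ its {\bf rank};
its kernel has complex codimension $2k$. HKT-forms are the closed
positive forms of rank $n$ at every point.

From now until the end of Section \ref{sec:key}, $M$ is an
$SL(n,\H)$-manifold with an HKT-form $\Omega$, and $n\geq2$. (For
$n=1$ the group $SL(1,\H)$ is compact, and $M$ is hyperk\"ahler.) Fix
a parallel $(2n,0)$-form $\Phi$ which is a positive multiple of
$\Omega^n$. For a $(2n,0)$-form $\eta$ we write
\[ \int\eta:=\int_M\eta\wedge\bar\Phi . \]
By Stokes' theorem and \eqref{eq:c}, $\int\eta=0$ whenever $\eta\sim0$.

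We use three facts of linear algebra (see \cite[Theorem 1.1.15]{A03}).

\begin{description}
\item[(A)] A product of $n$ positive $(2,0)$-forms is a non-negative
multiple of $\Phi$.
\item[(B)] Let $\theta$ be positive of rank $k<n$. If
$\theta^k\wedge b\wedge b^c\wedge\Omega^{n-k-1}=0$ for a 1-form $b$,
then $b$ vanishes on $\ker\theta$.
\item[(C)] Let $\Theta$ be a product of $n-2$ positive forms of rank
$n$. If $\xi\neq0$ is a $(2,0)$-form with
$\xi\wedge\Omega\wedge\Theta=0$, then $\xi\wedge\xi^c\wedge\Theta$ is a
negative multiple of $\Phi$.
\end{description}
Statement (C) is Alexandrov's inequality, applied to the real and
imaginary parts of $\xi$.

\subsection{The Hodge index theorem}

The results of this subsection are variants of the Hodge theory of
\cite{V02}. Let $V$ be a unitary hyperholomorphic bundle. In a unitary
frame, put $\langle\xi,\eta\rangle=\sum_a\xi_a\wedge\eta_a^c$ and
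$|\xi|^2=\langle\xi,\xi\rangle$. For a 1-form $\xi$, the
$(2,0)$-form $|\xi|^2$ is positive.

\begin{proposition}\label{pr:index}
Let $\Theta$ be a product of $n-2$ HKT-forms. Let $\xi\in\Lambda^2(V)$
be closed, and assume that
$\int\langle\xi,e\rangle\wedge\Omega\wedge\Theta=0$ for all parallel
sections $e$. Then $\int|\xi|^2\wedge\Theta\leq0$, and equality implies
$\xi\in\im\6\6_J$.
\end{proposition}

\pf Integration by parts gives, for sections $u,w$,
\begin{equation}\label{eq:parts}
-\int\langle\6\6_Ju,w\rangle\,\Omega\,\Theta
=\int\langle\6u,\6w\rangle\,\Omega\,\Theta
=\int\langle\6_Ju,\6_Jw\rangle\,\Omega\,\Theta .
\end{equation}
So the elliptic operator $u\mapsto\6\6_Ju\wedge\Omega\wedge\Theta/\Phi$
is self-adjoint, and its kernel consists of the parallel sections.
Hence there is $u$ such that $\xi'=\xi-\6\6_Ju$ satisfies
$\xi'\wedge\Omega\wedge\Theta=0$. Since $|\xi'|^2\sim|\xi|^2$, the
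statement follows from (C). \eop

\begin{corollary}\label{cor:ddJ}
\begin{description}
\item[(i)] Holomorphic sections of $V$ are parallel.
\item[(ii)] A closed $\xi\in\Lambda^2(V)$ with $\xi\sim0$ lies in
$\im\6\6_J$.
\item[(iii)] A $\6_J$-closed form in $\Lambda^1(V)$ is the sum of a
closed form and a $\6_J$-exact form. The same holds for $\6$.
\end{description}
\end{corollary}

\pf Part (i) follows from \eqref{eq:parts}, and (ii) from Proposition
\ref{pr:index}. If $\6_Ja=0$, then $\6a=\6\6_Ju$ by (ii), and
$a-\6_Ju$ is closed. \eop

\subsection{Stable bundles}

The metric of $\Omega$ is HKT for every induced $L$. Stability on
$(M,L)$ always refers to the Gauduchon metric in its conformal class.

\begin{proposition}\label{pr:HE}
Let $W$ be a hyperholomorphic bundle which is stable on $(M,I)$. Then
$W$ has degree zero, and it has a Hermitian metric $h$ whose Chern
connection $\nabla^h$ is hyperholomorphic. If $W$ is real analytic, so
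is $h$.
\end{proposition}

\pf By the theorem of Li and Yau (\cite{LY}), $W$ has a
Hermitian--Einstein metric $h$. Write $\nabla=\nabla^h+A$, with
$A\in\Lambda^1(\End W)$. Both connections define the same $\6_J$. Let
$F$ be the curvature of $\nabla^h$, and put
\[ G:=\6^h\6_J+\6_J\6^h=-\6_JA . \]
Explicitly, $G(x,y)=F(y,Jx)-F(x,Jy)$. This formula shows that
$G_{ab}^c=G_{ba}$ in a unitary frame, and that $G=0$ if and only if
$F$ is $SU(2)$-invariant. It also shows that $G\wedge\Omega^{n-1}$ is
the mean curvature of $h$ times a nowhere vanishing form of constant
phase.

Since $\int\tr G\wedge\Omega^{n-1}=0$, the Einstein constant is zero.
Thus $\deg W=0$ and $G\wedge\Omega^{n-1}=0$. Moreover,
\[ \sum_{a,b}G_{ab}\wedge G_{ab}^c=\tr(G\wedge G)
=-\6_J\tr(A\wedge G), \]
so that $G=0$ by (C). The trace of the equation $G=0$ with respect to
a local analytic metric is an analytic elliptic system for $h$, which
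gives the last statement. \eop

\section{Flat bundles on complex affine manifolds}

In this section $X$ is a compact connected complex affine manifold of
dimension $m$, with universal cover $\tilde X$ and holonomy
$\rho:\pi_1(X)\to\operatorname{Aff}(\C^m)$. Let $\mathcal H$ be the
complex Zariski closure of $\im\rho$, and $\mathfrak h$ its Lie
algebra.

\begin{theorem}\label{thm:GH} (Goldman, Hirsch, \cite{GH})
If $X$ has a parallel volume form, then $\mathcal H$ acts transitively
on $\C^m$. \eop
\end{theorem}

\begin{theorem}\label{thm:bochner}
Assume that $X$ has a parallel volume form and that $\mathcal H$ is
connected. Let $W$ be the flat bundle associated with an irreducible
algebraic representation $W_0$ of $\mathcal H$. Then $W$ has no
coherent subsheaf of rank $s$ with $0<s<\rk W$. In particular, $W$ is
stable for every Gauduchon metric.
\end{theorem}

\pf Such a subsheaf defines a $\rho$-equivariant meromorphic map
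$\sigma$ from $\tilde X$ to the Grassmannian $Y=Gr(s,W_0)$. We show
that its values are invariant under $[\mathcal H,\mathcal H]$. This is
impossible: the radical of $\mathcal H$ acts on $W_0$ by scalars, so
$[\mathcal H,\mathcal H]$ acts irreducibly. We may pass to finite
covers of $X$, since this does not change $\mathcal H$.

\step1 An element $\xi\in\mathfrak h$ defines vector fields
$\xi_{\tilde X}$ and $\xi_Y$, the first through the developing map. Put
\[ \delta_\xi=d\sigma(\xi_{\tilde X})-\xi_Y\circ\sigma,\qquad
\mathfrak k=\{\xi\in\mathfrak h:\ \delta_\xi=0\}. \]
The subspace $\mathfrak k$ is invariant under $\im\rho$, hence is an
ideal. By Theorem \ref{thm:GH}, it spans a non-singular foliation on
$\tilde X$, which descends to a foliation $\mathcal F$ on $X$.

The map $\sigma$ is constant along the leaves. Indeed, a reductive
group of affine maps has a fixed point, and $\mathcal H$ is
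transitive. So for every $x\in\tilde X$ there is a Levi subalgebra
$\mathfrak s\subset\mathfrak h$ vanishing at $x$. Being an ideal,
$\mathfrak k$ is the sum of its intersections with $\mathfrak s$ and
with the radical. If $\xi\in\mathfrak k\cap\mathfrak s$, then
$\xi_{\tilde X}(x)=0$. If $\xi\in\mathfrak k$ is in the radical, then
$\xi_Y=0$. In both cases $d\sigma(\xi_{\tilde X}(x))=0$.

\step2 We describe the transverse structure of $\mathcal F$. Write
$\mathcal H=\mathcal R\ltimes\mathcal U$, with $\mathcal U$ unipotent
and $\mathcal R$ reductive, fixing a point $o\in\C^m$. Let
$\mathfrak h_o$ be the isotropy algebra of $o$. The subalgebra
$\mathfrak k+\mathfrak h_o$ contains $\operatorname{Lie}\mathcal R$. So
it is the Lie algebra of an algebraic group
$\mathcal R\ltimes\mathcal U_1$, with $\mathcal U_1\subset\mathcal U$.
The foliation spanned by $\mathfrak k$ on $\C^m$ is given by the
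fibres of the projection to
\[ {\mathbb A}:=\mathcal H/(\mathcal R\ltimes\mathcal U_1)
=\mathcal U/\mathcal U_1\cong\C^a . \]
The $\mathcal U$-invariant volume form on ${\mathbb A}$ is multiplied
by constants under $\mathcal H$. By Selberg's lemma, we may assume that
the group of transformations of ${\mathbb A}$ induced by $\pi_1(X)$ is
torsion-free.

\step3 We show that $\mathcal F$ is defined by meromorphic functions.
Let $J^k$ be the variety of $k$-jets of maps $\C^m\to Y$. Let
$Z\subset J^k$ be the Zariski closure of the image of $j^k\sigma$. It
is irreducible and $\mathcal H$-invariant. By Rosenlicht's theorem,
there is a tuple $q$ of invariant rational functions on $Z$ such that,
generically, $\ker dq$ is the tangent space of the orbit. Then
$f=q\circ j^k\sigma$ is a tuple of meromorphic functions on $X$.

The vector field of $\xi$ on $J^k$ takes at $j^k\sigma(x)$ the value
$d(j^k\sigma)(\xi_{\tilde X}(x))-j^k_x\delta_\xi$, and the last term is
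vertical over $\C^m$. Hence, for generic $x$,
\[ \ker df_x=\{\xi_{\tilde X}(x):\ j^k_x\delta_\xi=0\}. \]
At a fixed regular point of $\sigma$, the subspaces
$\{\xi:j^k_x\delta_\xi=0\}$ decrease to $\mathfrak k$ as $k$ grows. So
for large $k$ they equal $\mathfrak k$ at this point, and therefore at
generic points. For such $k$ we have $\ker df=T\mathcal F$ generically.

\step4 We show that $\mathcal F$ is a fibration. Resolve the
indeterminacy of $f$. By Hironaka's flattening theorem, the general
fibres belong to a compact family of cycles, so they have bounded
volume. Their components project to leaves of $\mathcal F$. Thus, in a
fixed finite foliated atlas, the leaves through a dense set of points
have at most $N$ plaques, for some $N$.

If a leaf had more than $N$ plaques, so would all nearby leaves. Hence
all leaves have at most $N$ plaques and are compact. Every holonomy
germ $g$ then satisfies $g^{N!}=\Id$. But $g$ is the germ of a
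transformation of ${\mathbb A}$ from a torsion-free group, so $g=\Id$.
By Reeb stability, the leaves are the fibres of a holomorphic
submersion $X\to B$ onto a compact manifold locally modelled on
$(\mathcal H,{\mathbb A})$.

\step5 The functions $f$ descend to $B$, which is therefore Moishezon.
It has no rational curves, because they would develop into $\C^a$. A
Moishezon manifold without rational curves is projective (see
\cite{VP}). The canonical bundle of $B$ is flat by Step 2. By Yau's
theorem and the Beauville--Bogomolov decomposition (\cite{Be}),
$\pi_1(B)$ is virtually abelian.

The group $\Gamma_0=\ker(\pi_1(X)\to\pi_1(B))$ preserves each leaf in
$\tilde X$. By Step 1 it fixes the values of $\sigma$, and so does the
Zariski closure $\mathcal N$ of $\rho(\Gamma_0)$. The group
$\mathcal N$ is normal in $\mathcal H$, and $\mathcal H/\mathcal N$ is
connected and virtually abelian. Hence
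$\mathcal N\supset[\mathcal H,\mathcal H]$. \eop

\section{Stability and the Obata holonomy}\label{sec:key}

In this section we prove Theorem \ref{thm:key}, and deduce Theorem
\ref{thm:flat}. Let $W_1,\dots,W_l$ be the Obata factors.

The bundles $T^{1,0}_LM$ are all isomorphic as bundles with
connection, so we are free to choose $I$ among the induced complex
structures. We choose it to minimize the sum of the numbers
$h^1((M,L),W_i)$ and $h^1((M,L),\End W_i)$ over all $i$. By
semicontinuity, each of these numbers is constant for $L$ near $I$.

Let $V_i$ be the bundle $W_i$ with the unitary connection of
Proposition \ref{pr:HE}. The operator $\6_J$ is the same on $V_i$ and
$W_i$, while $\6$ is not. By stability, the parallel endomorphisms of
$V_i$ are scalars.

\subsection{A coframe of closed forms}

The following lemma uses the formality argument of \cite{DGMS}.

\begin{lemma}\label{le:coframe}
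There are closed forms $\kappa_i\in\Lambda^1(V_i)$ such that the map
$(\kappa_i):E\to\bigoplus V_i$ is an isomorphism on a dense open subset
of $M$.
\end{lemma}

\pf {\bf Step 1:} A smooth splitting of the filtration identifies $E$
with $V'=\bigoplus V_i$. The operator $\6_J$ of $E$ becomes $\6_J+N$,
with $N$ strictly block upper triangular. The form $\Phi$ is a
holomorphic section of $\det V'^*$, hence parallel for the unitary
connection. The identity map $\kappa\in\Lambda^1(E)$ satisfies
$(\6_J+N)\kappa=0$ and $\kappa^*\Phi=\Phi$. Therefore
\[ \hat N=\begin{pmatrix}N&\kappa\\0&0\end{pmatrix}
\in\Lambda^1(\End(V'\oplus\C)) \]
satisfies $\6_J\hat N+\hat N\wedge\hat N=0$.

\step2 We make $\hat N$ a $\6$-closed form by a unipotent gauge
transformation. Let $\hat N_p$ be its part at distance $p$ from the
block diagonal, and suppose that $\6\hat N_q=0$ for $q<p$. Then
\[ \6_J\6\hat N_p=\6\sum_{0<q<p}\hat N_q\wedge\hat N_{p-q}=0 . \]
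By Corollary \ref{cor:ddJ} (ii), $\6\hat N_p=\6\6_Ju$, where $u$ has
the same block shape. Conjugating $\6_J+\hat N$ by $1-u$ replaces
$\hat N_p$ by $\hat N_p-\6_Ju$, and does not change the earlier parts.

\step3 After finitely many steps, $\kappa$ is replaced by a
$\6$-closed form $\kappa'=g(\kappa+(\6_J+N)w)$, with $g$ unipotent.
Hence $\kappa'^*\Phi\sim\Phi$. By Corollary \ref{cor:ddJ} (iii),
$\kappa'$ differs from a closed form $\kappa''=(\kappa_i)$ by a
$\6$-exact form. Then $\int\kappa''^*\Phi=\int\Phi\neq0$. So
$\kappa''$ is invertible somewhere, and by analyticity it is invertible
on a dense open set. \eop

\subsection{The deformation class of an Obata factor}

The next lemma is close in spirit to the derivative complex of Green
and Lazarsfeld (\cite{GL}).

\begin{lemma}\label{le:B}
Suppose that $W_i$ is not unitary. Then there are a section $X_i$ of
$\Hom(V_i,W_i)$ and a non-zero closed form
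$B_i\in\Lambda^1(\End V_i)$ such that
\begin{description}
\item[(i)] $\6\6_JX_i=0$ and $\6X_i-B_i\in\im\6_J$;
\item[(ii)] $B_i\wedge\kappa\sim0$ for every closed
$\kappa\in\Lambda^1(V_i)$;
\item[(iii)] $B_i\wedge B'+B'\wedge B_i\sim0$ for every closed
$B'\in\Lambda^1(\End V_i)$.
\end{description}
\end{lemma}

\pf {\bf Step 1:} Put $S_0=\Id$, a section of $\Hom(V_i,W_i)$, and try
to solve the equations $\6_JS_{p+1}=-\6S_p$ one after another. All the
$S_p$ lie in $\ker\6\6_J$, which is finite-dimensional.

Suppose that the process never stops. Then there is a relation
$\sum_{p=0}^dc_pS_p=0$ with $c_d\neq0$. Put
$Y_q=\sum_{p=0}^qc_{d-p}S_{q-p}$. Then $Y_0\neq0$ and $Y_d=0$, and the
$Y_q$ satisfy the same recursion. So $Y(\zeta)=\sum_{q<d}\zeta^qY_q$ is
a non-zero polynomial solution of $(\6_J+\zeta\6)Y(\zeta)=0$. Dividing
by scalar factors, we may assume that $Y(\zeta)\not\equiv0$ for all
$\zeta\in\C$. Let $e$ be the degree of $Y$.

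Each $Y(\zeta)$ is a non-zero holomorphic map $V_i\to W_i$ on
$(M,L_\zeta)$, and the top coefficient of $Y$ is one on $(M,-I)$. On
each $(M,L)$, the bundle $V_i$ is semistable and $W_i$ is stable, of
the same rank and of degree zero. Hence all these maps are
isomorphisms. At any point of $M$, the polynomial $\det Y(\zeta)$ thus
has degree $e\cdot\rk W_i$ and no roots. So $e=0$, and $Y$ is a
parallel isomorphism. This contradicts the assumption on $W_i$.

\step2 Therefore, for some $m\geq1$, the $\6_J$-closed form
$\6S_{m-1}$ is not $\6_J$-exact. Put $X_i=S_{m-1}$. By Corollary
\ref{cor:ddJ} (iii) for $\End V_i$, we have $\6X_i=B_i+\6_Ju$, with
$B_i$ closed and non-zero. This gives (i).

\step3 Let $g_\zeta=S_0+\dots+\zeta^{m-1}S_{m-1}-\zeta^mu$. Then
$(\6_J+\zeta\6)g_\zeta=\zeta^mB_i+O(\zeta^{m+1})$. So, for small
$\zeta$, the map $g_\zeta$ identifies the Dolbeault operator of $W_i$
on $(M,L_\zeta)$ with the operator
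\[ D_\zeta=\6_J+\zeta\6+\zeta^mB_i+O(\zeta^{m+1}) \]
on $V_i$. By the choice of $I$, its first cohomology has constant
dimension. Hence the harmonic 1-forms vary smoothly, and any closed
$\kappa$ extends to a smooth family $\kappa(\zeta)$ with
$D_\zeta\kappa(\zeta)=0$. Take $\zeta$ real, and let $\kappa^{(p)}$ be
the Taylor coefficients. The coefficient of $\zeta^m$ in this equation
reads
\[ \6_J\kappa^{(m)}+\6\kappa^{(m-1)}+B_i\wedge\kappa=0 . \]
This is (ii). The same argument for $\End W_i$ gives (iii). \eop

Assume that some Obata factors are not unitary. Let $W$ be their
direct sum. Let $V$, $X$, $B$ be the direct sums of the corresponding
$V_i$, $X_i$, $B_i$.

The bundle $W$ has a parallel quaternionic structure $j$. To see this,
take a maximal filtration of $E$ by $j$-invariant parallel subbundles.
Each quotient is either one Obata factor, or the sum of two conjugate
ones, and conjugation preserves unitarity. So $\rk W=2r$ with
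$1\leq r\leq n$.

The holonomy acts on $\det W$ by positive numbers. They have modulus
one, because $\det E$ is trivial and the other factors are unitary.
Hence there is a parallel section $\Psi\neq0$ of $\det W^*$, normalized
so that $\Psi(w_1\wedge jw_1\wedge\dots\wedge w_r\wedge jw_r)\geq0$.

In a unitary frame, put $(B^*)_{ab}=B_{ba}^c$, and
\[ C=-B^*\wedge B=\bigoplus C_i,\qquad
\theta_i=\tr C_i=|B_i|^2,\qquad \theta=\sum\theta_i . \]
The forms $\theta_i$ are closed, positive and non-zero. For $v\in V$
we have $|Bv|^2=\langle Cv,v\rangle$. Lemma \ref{le:B} (iii), with
$B'=B_i^*$ and $B'=B_i$, gives
\begin{equation}\label{eq:C2}
C\wedge C\sim-B^*\wedge B^*\wedge B\wedge B\sim0 .
\end{equation}

\subsection{An upper bound for the rank of $\theta$}

\begin{proposition}\label{pr:upper}
The form $\theta$ has rank less than $r$ at every point.
\end{proposition}

\pf We use forms which depend polynomially on $z=(v,v')\in V\oplus V$
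and on $\bar z$. These are forms with values in unitary
hyperholomorphic bundles, and $\6$, $\6_J$ treat $z$ as a constant. The
Gaussian mean $\E$ over $z$ is parallel, so it commutes with $\6$ and
$\6_J$. For $W$-valued forms put $(\eta\otimes w)^j=\eta^c\otimes jw$.

\step1 Consider the $W$-valued function $s=Xv+v'$ and the form
\[ \phi_z=\6s+(\6s)^j=\6s+\6_J(js)\in\Lambda^1(W). \]
Since $\6\6_Js=0$, the form $\phi_z$ is closed. Since
$\phi_z^j=\phi_z$, it is a quaternion-linear map $E\to W$. At a point
where its quaternionic rank is $k$, we can write
\begin{equation}\label{eq:phi}
\phi_z=\sum_{i=1}^k\,(a_i\otimes w_i+a_i^c\otimes jw_i),
\end{equation}
with the $a_i,a_i^c$ independent and the $w_i,jw_i$ independent.

Thus $\phi_z^*\Psi$ vanishes if $k<r$, and is a positive multiple of
$\prod a_i\wedge a_i^c$ if $k=r$. On the other hand, $\phi_z$ is closed
and $\phi_z\sim0$, so that
$\int\E\,\phi_z^*\Psi\wedge\Omega^{n-r}=0$. Hence $\phi_z$ has rank
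less than $r$ everywhere. Let $k<r$ be the maximal rank of $\phi_z$
over all points of $M$ and all $z$. By analyticity it is attained on a
dense open subset of the total space of $V\oplus V$.

\step2 We construct a closed positive form with the same kernel as
$\phi_z$. Products below are taken in
$\Lambda^*E^*\otimes\Lambda^*W$, where elements of bidegree $(1,1)$
commute. Let $A=\6\Id$, with $\Id$ viewed as a section of $\Hom(V,W)$.

We have $\phi_z^{2k+1}=0$ for all $z$. Differentiating in the direction
$(0,w)$ gives $\phi_z^{2k}\wedge(Aw+(Aw)^j)=0$. Replacing $w$ by
$\sqrt{-1}\,w$, we obtain
\begin{equation}\label{eq:kill}
\phi_z^{2k}\wedge Aw=\phi_z^{2k}\wedge(Aw)^j=0\qquad\text{for all }w\in V.
\end{equation}
Let $\beta=\sum e_a\wedge je_a$, where $e_a$ is a unitary frame of $V$.
It is a section of $\Lambda^2W$, and
\[ \6\beta=\sum Ae_a\wedge je_a,\qquad
\6_J\beta=\sum e_a\wedge(Ae_a)^j . \]
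By \eqref{eq:kill}, the scalar $(2k,0)$-form
\[ T_z=\Psi(\phi_z^{2k}\wedge\beta^{r-k}) \]
is closed. Where $\phi_z$ has rank $k$, it is a positive multiple of
$\prod a_i\wedge a_i^c$, by \eqref{eq:phi}. Elsewhere it is zero. In
particular, $T_z\wedge\phi_z=0$.

\step3 By Corollary \ref{cor:ddJ} (iii), $A$ differs from a closed form
$B'\in\Lambda^1(\End V)$ by a $\6_J$-exact form. Together with Lemma
\ref{le:B} (i), this gives
\[ \phi_z=b_z+\6_Jy_z,\qquad b_z=Bv+B'v', \]
for a $V$-valued function $y_z$ which is real linear in $z$. Here $b_z$
is closed as a $V$-valued form. From $T_z\wedge\phi_z=0$ we get
\[ T_z\wedge|b_z|^2=-\6_J\big(T_z\wedge\langle y_z,b_z\rangle\big),
\qquad
\int\E\,T_z\wedge|b_z|^2\wedge\Omega^{n-k-1}=0 . \]
By (A) and (B), $b_z$ vanishes on $\ker\phi_z$ wherever $\phi_z$ has
rank $k$. At these points $|b_z|^2$ has rank at most $k<r$. By density,
$(|b_z|^2)^r=0$ identically. Taking $v'=0$, we find that
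$\langle Cv,v\rangle^r=0$ for all $v\in V$.

\step4 The entries of $C$ commute, and Wick's formula gives
\[ 0=\E\,\langle Cv,v\rangle^r
=\sum_{\pi\in\mathfrak S_r}\ \prod_{\text{cycles $\gamma$ of }\pi}
\tr C^{|\gamma|} . \]
By \eqref{eq:C2}, every term with $\pi\neq\Id$ is $\sim0$. Hence
$\int\theta^r\wedge\Omega^{n-r}=0$, and $\theta^r=0$ by positivity.
\eop

\subsection{A lower bound for the rank of $\theta$}

\begin{proposition}\label{pr:lower}
Let $W_i$ be a non-unitary factor, and $\kappa\in\Lambda^1(V_i)$ a
closed form. Then $\kappa$ vanishes on $\ker\theta_i$ over a dense open
subset of $M$.
\end{proposition}

\pf {\bf Step 1:} Let $k$ be the maximal rank of $\theta_i$. It is
attained on a dense open set, and $1\leq k<n$ by Proposition
\ref{pr:upper}. Put $\Theta=\theta_i^{k-1}\wedge\Omega^{n-k-1}$.

Call $\xi\in\Lambda^2(\End V_i)$ Hermitian if $\xi_{ab}^c=\xi_{ba}$. On
closed, Hermitian, traceless forms, consider the real symmetric pairing
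\[ Q(\xi,\eta)=-\int\tr(\xi\wedge\eta)\wedge\Theta . \]
It is positive semi-definite. To see this, replace $\theta_i$ by the
HKT-form $\theta_i+\epsilon\Omega$, apply Proposition \ref{pr:index} to
$\End V_i$, and let $\epsilon\to0$. The proposition applies because the
parallel endomorphisms are scalars.

\step2 Let $\Pi_{ab}=\kappa_a\wedge\kappa_b^c$, so that
$\tr\Pi=|\kappa|^2$. Both $\Pi$ and $C_i$ are closed and Hermitian. Let
$\Pi^0$ and $C^0$ be their traceless parts, and $N=\rk V_i$. By
\eqref{eq:C2} and Lemma \ref{le:B} (ii), we have $C_i\wedge C_i\sim0$
and $C_i\wedge\Pi\sim0$. Taking traces gives
\[ Q(C^0,C^0)=\frac1N\int\theta_i^2\wedge\Theta,\qquad
Q(C^0,\Pi^0)=\frac1N\int\theta_i\wedge|\kappa|^2\wedge\Theta . \]
The first integral vanishes, since $\theta_i^{k+1}=0$. By the
Cauchy--Schwarz inequality, so does the second. Thus
$\theta_i^k\wedge|\kappa|^2\wedge\Omega^{n-k-1}=0$, and the statement
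follows from (B). \eop

\noindent{\bf Proof of Theorem \ref{thm:key}:}
Suppose that $r\geq1$. Choose a point where the conclusions of Lemma
\ref{le:coframe} and of Proposition \ref{pr:lower}, applied to the
$\kappa_i$, all hold. At this point, the $\kappa_i$ of the non-unitary
factors form a surjective map $E\to V$, which vanishes on
$\ker\theta=\bigcap\ker\theta_i$. So $\ker\theta$ has complex
codimension at least $2r$. This contradicts Proposition
\ref{pr:upper}. \eop

\subsection{Flat HKT-manifolds}\label{sub:flat}

A linear group is {\bf distal} if no orbit of a non-zero vector
accumulates at zero. This holds if it preserves a flag and a metric on
each successive quotient.

\begin{theorem}\label{thm:fried} (Fried, \cite{Fr})
A compact affine manifold with distal linear holonomy is finitely
covered by a nilmanifold with a complete left-invariant affine
structure. \eop
\end{theorem}

\noindent{\bf Proof of Theorem \ref{thm:flat}:}
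An abelian hypercomplex nilmanifold is HKT (\cite{DF02}). An HKT-form
on a finite cover of $M$ gives one on $M$, by summation over the
sheets.

Conversely, let $M$ be a flat HKT $SL(n,\H)$-manifold. After passing to
a finite cover, we may assume that the real Zariski closure of the
affine holonomy is Zariski connected. For every induced $L$, the
complex affine manifold $(M,L)$ then satisfies the hypotheses of
Theorem \ref{thm:bochner}. The Obata factors are irreducible
subquotients of its flat tangent bundle, so they are stable. By Theorem
\ref{thm:key} they are unitary, and the linear holonomy is distal. (For
$n=1$ it is contained in a compact group.)

By Theorem \ref{thm:fried}, a finite cover of $M$ is
$\Gamma\backslash N$, where $N$ is a nilpotent group acting simply
transitively on $\H^n$ by affine maps. Such an action is unipotent (see
\cite{FGH}), so $N$ is the Zariski closure of its lattice $\Gamma$. As
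$\Gamma$ preserves $I,J,K$, so does $N$. The hypercomplex structure is
therefore left-invariant. It admits an HKT-metric, and so it is abelian
by \cite{BDV}. \eop

\section{HKT-manifolds satisfying the $\6\bar\6$-lemma}

In this section $M$ is a compact hypercomplex manifold with an HKT-form
$\Omega$.

\subsection{The canonical bundle}

\begin{lemma}\label{le:SL}
If $(M,I)$ satisfies the $\6\bar\6$-lemma, then $M$ is an
$SL(n,\H)$-manifold.
\end{lemma}

\pf Let $\Phi$ be a positive multiple of $\Omega^n$. The Obata
connection preserves real forms, so $\nabla\Phi=(a+\bar a)\otimes\Phi$
for a $(1,0)$-form $a$. The curvature $d(a+\bar a)$ is
$SU(2)$-invariant. In particular $\6a=0$, and $d(a-\bar a)$ is an
imaginary exact $(1,1)$-form. By the $\6\bar\6$-lemma it equals
$2\bar\6\6f$, with $f$ real.

After replacing $\Phi$ by $e^{-f}\Phi$, we have $da=d\bar a$. Then $da$
is $SU(2)$-invariant, which gives $\6_Ja=0$, and $\6a^c=0$ by
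\eqref{eq:c}. Since $\6\bar\Phi=a\wedge\bar\Phi$, Stokes' theorem gives
\[ 0=\int_Md(a^c\wedge\Omega^{n-1}\wedge\bar\Phi)
=\int_Ma\wedge a^c\wedge\Omega^{n-1}\wedge\bar\Phi . \]
Hence $a=0$, and $\Phi$ is parallel. \eop

From now on $\Phi$ is parallel, and is normalized by
$\int\Phi=\int\Omega^n$.

\subsection{A maximum principle}

\begin{lemma}\label{le:ABP}
There is a constant $c>0$ with the following property. Let $w$ be a
smooth real function such that $(\Omega+\6\6_Jw)^n\leq\Phi$ at all
points where $\Omega+\6\6_Jw$ is positive of rank $n$. Then the set
$\{w\leq\min w+1\}$ has volume at least $c$.
\end{lemma}

\pf Take a unit coordinate ball, from a fixed compact family of charts,
centred at a minimum point of $w$. Put $v=w+\epsilon|x|^2$, with
$0<\epsilon<1$. Let $P$ be the set of points where $|Dv|<\epsilon/2$
and the tangent plane of $v$ lies below its graph. The gradient $Dv$
maps $P$ onto the ball of radius $\epsilon/2$. Hence
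\[ \int_P\det D^2v\ \geq\ c_0\epsilon^{4n} . \]
On $P$ we have $w\leq\min w+1$, $|Dw|\leq3\epsilon$ and $D^2v\geq0$.

The quadratic form corresponding to $\6\6_Jw$ is a positive constant
times the average of the Obata Hessian of $w$ under $1,I,J,K$. On $P$,
this Hessian differs from $D^2v$ by $O(\epsilon)$. So for a small fixed
$\epsilon$, independent of $w$, the form $\Omega+\6\6_Jw$ dominates, on
$P$, the sum of $\frac12\Omega$ and a fixed multiple of the average of
$D^2v$. Its $n$-th power is at most $\Phi$, so it is bounded on $P$.
Then $D^2v$ is bounded on $P$, and the volume of $P$ is bounded from
below. \eop

\subsection{Proof of Theorem \ref{thm:ddbar}}\label{sub:ddbar}

By Lemma \ref{le:SL}, $M$ is an $SL(n,\H)$-manifold. For $n=1$, the
equation $\Omega+\6\6_J\phi=\Phi$ is a solvable Poisson equation. So
let $n\geq2$. Denote by $\6^F$, $\6^F_J$ the operators of Subsection
\ref{sub:operators} acting on sections of the bundle $F=\Lambda^2E^*$.

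\step1 The $\6\bar\6$-lemma is stable under small deformations
(\cite{AT}), so it holds on $(M,\pm L_\zeta)$ for small $\zeta$. The
closed form $\Omega$ defines a class in $H^{0,2}(M,-L_\zeta)$. By the
$\6\bar\6$-lemma, this class has a $d$-closed representative, which is
a holomorphic 2-form on $(M,L_\zeta)$.

Let $\sigma$ be the corresponding section of $F$. Holomorphicity means
that
\begin{equation}\label{eq:hol}
(\6_J^F+\zeta\6^F)\sigma=0 .
\end{equation}
As a $(2,0)$-form, $\sigma$ is annihilated by the Dolbeault operators
of both $L_\zeta$ and $-L_\zeta$, so it is closed. Since
$\sigma\sim\Omega$, Corollary \ref{cor:ddJ} (ii) gives
$\sigma=\Omega+\6\6_Ju$ for a complex function $u$.

\step2 Equation \eqref{eq:hol} implies $\6^F\6^F_J\sigma=0$. By Claim
\ref{cl:analytic}, the forms $\Omega+\6\6_Ju$ with this property make
up a finite-dimensional affine space $\mathcal Q$ of real analytic
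forms. On $\mathcal Q$, equation \eqref{eq:hol} is a finite linear
system, polynomial in $\zeta$, and solvable for infinitely many
$\zeta$. So it has a solution $\sigma_\zeta\in\mathcal Q$ which is a
rational function of $\zeta$. We write
\[ \sigma_\zeta=\Omega+\6\6_J(u_*+u_\zeta), \]
where $u_*$ is fixed, and $u_\zeta$ is a rational function of $\zeta$
with values in a finite-dimensional space of real analytic functions
of mean zero.

\step3 The function $\sigma_\zeta^n/\Phi$ is holomorphic on
$(M,L_\zeta)$, hence constant. Integrating, we get
$\sigma_\zeta^n=\Phi$. Write $\sigma_\zeta=s+\sqrt{-1}\,t$ with $s,t$
real. Where $s$ is positive of rank $n$, the forms $s$ and $t$ can be
diagonalized simultaneously. If $\lambda_1,\dots,\lambda_n$ are the
eigenvalues of $t$ with respect to $s$, then
\[ \Phi=\prod_i|1+\sqrt{-1}\,\lambda_i|\cdot s^n\ \geq\ s^n . \]
So Lemma \ref{le:ABP} applies to $w_\zeta=\Re(u_*+u_\zeta)$.

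\step4 Suppose that $u_\zeta$ has a pole on $\C P^1$. The leading
coefficient at the pole is a non-constant real analytic function.
Approaching the pole along a suitable ray, we find $\zeta_p$ and
$R_p\to\infty$ such that $w_{\zeta_p}/R_p$ converges uniformly to a
non-constant real analytic function $v$. Then
\[ \{w_{\zeta_p}\leq\min w_{\zeta_p}+1\}\subset\{v\leq\min v+o(1)\}. \]
The volume of the right-hand side tends to that of $\{v=\min v\}$,
which is zero. This contradicts Lemma \ref{le:ABP}.

\step5 Therefore $\sigma_\zeta$ does not depend on $\zeta$, and it is
parallel by \eqref{eq:hol}. Its real part $\Omega+\6\6_J\phi$, where
$\phi=w_\zeta$, is parallel too. At a minimum point of $\phi$, this
form dominates $\Omega$. Hence it is positive of rank $n$ everywhere,
and it defines a hyperk\"ahler metric. \eop

\section{Examples}

We finish with three examples which show the role of the hypotheses.

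\begin{example}
The Hopf manifold $(\H^n\setminus0)/(x\sim2x)$ is flat, and its
conformally flat metric $|dx|^2/|x|^2$ is HKT. It is incomplete, and is
not covered by a nilmanifold. So the holonomy assumption in Theorem
\ref{thm:flat} cannot be removed.
\end{example}

\begin{example}
There are two-step nilmanifolds, other than tori, with flat abelian
hypercomplex structures (\cite{DF00}; see also \cite{GTV}). Thus,
unlike in the theorem of Cheng and Yau, the nilmanifold in Theorem
\ref{thm:flat} need not be a torus. These manifolds are HKT with
trivial canonical bundle, and are not hyperk\"ahler. So triviality of
the canonical bundle cannot replace the $\6\bar\6$-lemma in Theorem
\ref{thm:ddbar}.
\end{example}

\begin{example}\label{ex:sol}
Let $\Lambda\subset\H$ be a lattice, and let
$\chi:\Lambda\to SL(2,\Z)$ be a homomorphism whose image is generated
by a hyperbolic matrix. Through $\chi$, the lattice acts on the torus
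$(\R^2\otimes\H)/(\Z^2\otimes\Lambda)$. The associated torus bundle
$\pi:M\to\H/\Lambda$ is a flat $SL(3,\H)$-manifold.

The bundle $R^1\pi_*\mathcal O_M$ is the sum of two copies of a bundle
$U$ of rank 2, and $\pi$ has a holomorphic section. The Leray spectral
sequence gives $h^{0,1}(M)=2+2h^0(U)$, which is even. However,
$\pi_1(M)$ is not virtually nilpotent. By Theorem \ref{thm:flat}, $M$
has no HKT-metric.
\end{example}

\end{document}
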